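# Conditional entropy; a convergent variational closure for the pair correlation function of simple classical fluids

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bonneville obtained an approximate equation for the pair correlation function $g(R)$ from an additivity assumption on a conditional entropy and a superposition assumption. We replace both assumptions by one inequality. This gives a sequence of convex free energy functionals, the $n$-th of which involves the correlation functions of at most $2n+1$ particles. For hard-core potentials with an integrable tail we prove that each functional determines a unique $g_n(R)$ and an upper bound $p_n$ on the pressure. At every activity and temperature $p_n$ decreases to the exact pressure at an explicit rate, and $g_n$ tends to the exact $g$ whenever the equilibrium state is unique. For finite-range potentials both errors are exponentially small in $n$ under an analyticity condition, which for repulsive potentials holds beyond the convergence of the Mayer series.

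## 1. Introduction

The energy, the pressure and the scattering intensity of a simple fluid all follow from $g(R)$ [1]. The exact equations for $g$ involve correlations of every order, so that a closure is needed. The classical ones are the superposition [2], hypernetted chain [3] and Percus-Yevick [4] approximations; closures have also been derived by maximizing an entropy [5]. Bonneville [6] assumed that the entropy of the fluid conditional on a pair is additive. With a superposition assumption he then found

$$\mathrm{Log}(g/g^{(0)})=\rho_1\,h\otimes\big(h-g\,\mathrm{Log}(g/g^{(0)})\big)\tag{1}$$

where $\rho_1$ is the density, $h=g-1$, $g^{(0)}$ is the Boltzmann factor and $\otimes$ is the convolution. Like the hypernetted chain and Percus-Yevick equations, equ.(1) is already inexact at order $\rho_1^2$ (see section 5). Its solvability was left open.

Controlled schemes exist, each with a restriction. The density expansion of $g$ is proved to converge in the dilute gas [7]. Barvinok's interpolation resums the Mayer series with geometric accuracy [8], but it needs a known zero-free region and does not apply outside it. On lattices, the Markov entropy decomposition [9,10] and linear programming hierarchies [11] give rigorous bounds from the full distribution in a window. Under decay assumptions their proved errors are exponentially small in the radius of the window. For $n$-body distributions in dimension $d$ this means $\exp(-cn^{1/d})$.

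We construct here a single closure of the continuum fluid with three properties:

- it has a unique solution $g_n$ and bounds the pressure at every state point (Result 1);
- its pressure converges at every state point, and $g_n$ converges away from phase coexistence (Result 2);
- its error is $\exp(-cn)$ in every dimension under an analyticity condition, and the region of analyticity need not be known (Result 3).

We know of no earlier closure with these properties. Section 2 gives an exact conditional entropy identity. Section 3 defines the closure, and sections 4 and 5 estimate its error.

## 2. One particle conditional probability

Let $u(x)=u(-x)$ be the pair potential in $\mathbb R^d$, divided by $k_BT$. We assume that $u=+\infty$ for $|x|<1$ and that $|u(x)|\le\psi(|x|)$ otherwise, where $\psi$ is bounded, non-increasing and integrable over $\mathbb R^d$. This covers hard spheres, square wells, and the Lennard-Jones potential with an arbitrarily small hard core taken as the unit of length.

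A finite configuration $\eta$ of $|\eta|$ points is *allowed* if no cores overlap; its energy is $H(\eta)$. There is a constant $B$ such that $\sum_{x'\in\eta}|u(x-x')|\le B$ whenever $\eta\cup x$ is allowed. The activity is $z>0$, and we put $\zeta=ze^B$ and $f=e^{-u}-1$.

We write $\int_Yd\eta$ for $\sum_k\frac1{k!}\int_{Y^k}$. The partition function is $\Xi_Y=\int_Yz^{|\eta|}e^{-H}d\eta$. The pressure divided by $k_BT$ is $p=\lim|\Lambda|^{-1}\mathrm{Log}\,\Xi_\Lambda>0$, the limit being taken along growing cubes [12]. The letters $C,c$ denote positive constants which may change from line to line.

By inclusion-exclusion, any function of the configuration has a unique kernel $a$ such that $A(\eta)=\sum_{\xi\subset\eta}a(\xi)$. Its *degree* is the largest $|\xi|$ for which $a(\xi)\ne0$. Let $\rho(\xi)$ be bounded functions which vanish on forbidden configurations, with $\rho(\emptyset)=1$. For $0\le t\le1$ we define

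$$\langle A\rangle_t=\int t^{|\xi|}a(\xi)\rho(\xi)\,d\xi,\qquad\langle A\rangle_t^x=\int t^{|\xi|}a(\xi)\rho(\xi\cup x)\,d\xi\tag{2}$$

The first quantity only involves $A(\eta)$ for allowed $\eta$, and the second only for allowed $\eta\cup x$.

Suppose that the $\rho(\xi)$ are the correlation functions of a probability law. Then $\langle A\rangle_t$ is the mean of $A$ when each particle is kept independently with probability $t$. Likewise $\langle A\rangle^x_t$ is $\rho(x)$ times the same mean over the other particles, conditional on a particle at $x$.

Let $Y$ be a bounded region. Let $F$ be a bounded function on its allowed configurations, with $e^F=0$ on the others. We put

$$W_t(\eta)=\int_Y\big((1-t)z\big)^{|\xi|}e^{F(\eta\cup\xi)}d\xi,\qquad y_t(x/\eta)=\frac{W_t(\eta\cup x)}{W_t(\eta)},\qquad Z(F)=W_0(\emptyset)\tag{3}$$

Then $W_1=e^F$ and $\partial_t\,\mathrm{Log}\,W_t=-z\int_Yy_t(x/\cdot)\,dx$. For a function $A$ of the configuration in $Y$, equ.(2) gives $\partial_t\langle A\rangle_t=\int_Y\langle A(\cdot\cup x)-A\rangle^x_t\,dx$. Integrating the derivative of $\langle\mathrm{Log}\,W_t\rangle_t$ therefore yields

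$$\langle F\rangle_1-\mathrm{Log}\,Z(F)+z|Y|=\int_Ydx\int_0^1dt\,\Big(\langle\mathrm{Log}\,y_t\rangle^x_t-z\langle y_t-1\rangle_t\Big)\tag{4}$$

where $y_t$ stands for $y_t(x/\cdot)$. This identity holds for any $\rho$.

Consider the particular case where $\rho$ belongs to the law $z^{|\eta|}e^{F}/Z(F)$. The kept particles then have the density $(tz)^{|\eta|}W_t(\eta)/Z(F)$, and

$$\langle A\rangle^x_t=z\langle y_tA\rangle_t\tag{5}$$

If the particles are revealed at independent uniform times, $zy_t(x/\eta)$ is the conditional rate at which one appears at $x$. Equ.(4) then expresses the entropy relative to the ideal gas as a sum of one particle conditional entropies, with no additivity assumption. Such representations are known for Poisson functionals [13,14].

We next remove the logarithm by the device which underlies Kosaki's formula [15] and the moment bounds on relative entropies of [16,17]. For $0\le s<1$ let

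$$\alpha_s(y)=\frac{y-1}{1+s(y-1)},\qquad Q^x_{s,t}(A)=\langle2A-sA^2\rangle^x_t-z\langle2A+(1-s)A^2\rangle_t\tag{6}$$

Since $\partial_s\alpha_s=-\alpha_s^2$, the two integrands below are $\alpha_s+\partial_s[s(1-s)\alpha_s]$ and $-\partial_s[(1-s)^2\alpha_s]$. Hence

$$\int_0^1(1-s)(2\alpha_s-s\alpha_s^2)\,ds=\mathrm{Log}\,y,\qquad\int_0^1(1-s)\big(2\alpha_s+(1-s)\alpha_s^2\big)ds=y-1\tag{7}$$

for $y>0$ and $y\ge0$ respectively. With $d\nu=(1-s)\,ds\,dt$ on the unit square, equ.(4) becomes

$$\langle F\rangle_1-\mathrm{Log}\,Z(F)+z|Y|=\int_Ydx\int d\nu\;Q^x_{s,t}\big(\alpha_s(y_t)\big)\tag{8}$$

When equ.(5) holds, completing the square shows in addition that, for every $A$,

$$Q^x_{s,t}(A)=z\big\langle2(y_t-1)A-(1-s+sy_t)A^2\big\rangle_t\le Q^x_{s,t}\big(\alpha_s(y_t)\big)\tag{9}$$

## 3. Pair probability

Let $\Delta_n$, $n\ge1$, be increasing balls centred at the origin, of radius at least $n$. A *test function* has degree at most $n$ and a bounded kernel supported in $\Delta_n$. A *trial family* consists of translation invariant functions $\rho(\eta)$, $|\eta|\le2n+1$, which vanish on forbidden configurations and satisfy almost everywhere

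$$\rho(\emptyset)=1,\qquad0\le\rho(\eta\cup x)\le\zeta\rho(\eta)\tag{10}$$

A trial family need not come from a probability law. We write $\rho_1$ and $\rho_2(R)=\rho_1^2g(R)$ for its first two members, and we define

$$J_n(\rho)=\int d\nu\;K_{s,t}(\rho),\qquad K_{s,t}(\rho)=\sup_{\text{test functions }A}Q^0_{s,t}(A)\ \ge0\tag{11}$$

The closure of level $n$ consists in minimizing over the trial families the grand potential

$$\boxed{\ \Omega_n(\rho)=\frac12\int_{|R|\ge1}u(R)\rho_2(R)\,dR+J_n(\rho)-z,\qquad p_n=-\min_\rho\Omega_n(\rho)\ }\tag{12}$$

*Existence.* Regarded as functions of the relative positions, the trial families form a convex, weak-\* compact set in $L^\infty$. The energy and each $Q^0_{s,t}(A)$ are affine and continuous on that set. So $\Omega_n$ is convex and, by Fatou's lemma, lower semicontinuous. The minimum is therefore attained. Raising $n$ adds test functions and constraints, so that $p_{n+1}\le p_n$.

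*Bound on the pressure.* Let $\rho_\Lambda$ be the Gibbs correlation functions in a cube $\Lambda$. The averages $|\Lambda|^{-1}\int\rho_\Lambda(\eta+x)\,dx$, for $\eta\neq\emptyset$, satisfy equ.(10). We call any weak-\* limit $\rho^*$ of these averages along growing cubes an *equilibrium family*.

For a fixed test function, the value of $Q^0_{s,t}(A)$ at $\rho^*$ is the limit of the average over $x\in\Lambda$ of $Q^x_{s,t}$, evaluated at $\rho_\Lambda$ on the translate of $A$. Indeed the two averages differ by a surface term. We bound this by equ.(9) with $F=-H$, and take the supremum over $A$. Fatou's lemma and equ.(8) then give $J_n(\rho^*)\le-\frac12\int u\rho_2^*-p+z$, that is

$$-p_n\le\Omega_n(\rho^*)\le-p<0\tag{13}$$

If $\rho_1=0$, equ.(10) leaves only the empty system, for which $K_{s,t}=z/(1-s)$ and $\Omega_n=0$. So $\rho^*$ and every minimizer have a positive density.

*Uniqueness.* Put $\mu(\eta)=s\rho(\eta\cup0)+(1-s)z\rho(\eta)$. The kernel of a product $AA'$ is $\sum_{\omega\cup\omega'=\xi}a(\omega)a'(\omega')$. Hence $A$ is a stationary point of $Q^0_{s,t}$ if and only if

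$$\sum_{\omega\subset\eta}\int_{\Delta_n}t^{|\xi|}a(\omega\cup\xi)\,\mu(\eta\cup\xi)\,d\xi=\rho(\eta\cup0)-z\rho(\eta)\qquad(\eta\subset\Delta_n,\ |\eta|\le n)\tag{14}$$

When $K_{s,t}$ is finite the quadratic functional $Q^0_{s,t}$ is concave, and its stationary points are its maximizers. The term $\xi=\emptyset$ of equ.(14) is $A(\eta)\mu(\eta)$. By equ.(10) the other terms are together at most $C_nt\|a\|_\infty\mu(\eta)$ in modulus.

Where $\mu(\eta)=0$ the equation reads $0=0$, and we impose $A(\eta)=0$. Elsewhere we divide by $\mu(\eta)$; the right side is then bounded if $0<s<1$. On sets of at most $n$ points the map $a\mapsto A$ has an inverse of norm at most $2^n$. A Neumann series thus solves equ.(14) for small $t$, with $a$ bounded uniformly as $t\to0$.

Now let $\rho,\rho'$ be two minimizers, and let $\bar\rho$ be their midpoint. By convexity, $2K_{s,t}(\bar\rho)=K_{s,t}(\rho)+K_{s,t}(\rho')<\infty$ for almost every $(s,t)$. Choose $s\in(0,1)$ and a sequence $t\to0$ along which this holds.

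The maximizer $A_t$ just constructed for $\bar\rho$ must then be a maximizer for both $\rho$ and $\rho'$. So it solves equ.(14) for both. Taking $\eta=\emptyset$ and $\eta=\{R\}$, we obtain as $t\to0$

$$A_t(\emptyset)\to\alpha_s(\rho_1/z),\qquad A_t(\{R\})\to\alpha_s\big(\rho_1g(R)/z\big)$$

together with the same limits for $\rho'$. As $\alpha_s$ is strictly increasing, $\rho_1=\rho_1'$ and $g=g'$ almost everywhere in $\Delta_n$. We have proved:

**Result 1.** *For every $n\ge1$, every activity and every temperature, the convex functional (12) has a minimizer. All the minimizers have the same density $\rho_1^{[n]}>0$ and the same pair correlation function $g_n\ge0$ on $\Delta_n$. Moreover $p\le p_{n+1}\le p_n$.*

By uniqueness, $g_n$ is isotropic when $u$ is. From now on $\rho^{[n]}$ denotes any minimizer.

## 4. Case of an arbitrary density and temperature

Let us call a region $Y$ *small* if its diameter is at most $n$ and it cannot hold more than $n$ particles. Any bounded function of the allowed configurations in $Y$ is then the translate of a test function, centred at any chosen $x\in Y$.

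If $J_n(\rho)<\infty$, the quadratic part of $Q^x_{s,t}$ is non-positive for almost every $(s,t)$, hence for all $(s,t)$ by continuity. The choice $(s,t)=(0,1)$ gives $\langle A^2\rangle_1\ge0$. In a small region every non-negative function is such a square. So $\langle\cdot\rangle_1$ is there a true probability law, with correlation functions $\rho$. For functions of the configuration in a small $Y$, and almost every $x\in Y$, it follows that

$$|\langle A\rangle_t|\le\sup_{\eta\text{ allowed}}|A(\eta)|,\qquad|\langle A\rangle^x_t|\le\zeta\sup_{\eta\cup x\text{ allowed}}|A(\eta)|\tag{15}$$

To probe the correlations we fix $R_0\ge1$ and consider the perturbations

$$V(\eta)=v_1|\eta|+\sum_{\{x,x'\}\subset\eta}v_2(x-x')$$

where $|v_1|\le1$, $|v_2|\le1$, and $v_2$ is even and vanishes beyond $R_0$. We put $\rho[v]=v_1\rho_1+\frac12\int v_2\rho_2$ and

$$\|\rho-\rho'\|=\sup_v\big(\rho[v]-\rho'[v]\big)=|\rho_1-\rho'_1|+\frac12\int_{|R|\le R_0}|\rho_2-\rho_2'|\,dR\tag{16}$$

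Let $p(\varepsilon v)$ be the pressure for the energy $H-\varepsilon V$, with $0\le\varepsilon\le1$. Surface effects will be measured by

$$\delta(L)=\frac1L+\int_{|x|\ge1}\min\Big(1,\frac{|x|}L\Big)\psi(|x|)\,dx\tag{17}$$

which tends to zero as $L\to\infty$.

A half-open cube $\Lambda$ of side $L=n^{1/d}/(2\sqrt d)$ is small, since it is covered by at most $n$ half-open cubes of side $1/\sqrt d$. Equ.(8) with $F=-H+\varepsilon V$ then gives

$$|\Lambda|\,J_n(\rho)\ge\langle-H+\varepsilon V\rangle_1-\mathrm{Log}\,Z(F)+z|\Lambda|$$

In the first term a separation $R$ has the weight $|\Lambda\cap(\Lambda+R)|$. As $\rho_2\le\zeta^2$, this term equals $|\Lambda|\big(-\frac12\int u\rho_2+\varepsilon\rho[v]+O(\delta(L))\big)$.

For the second term we fill space with copies of $\Lambda$ separated by corridors of width 1. The hard core bounds the number of particles per unit cube, and $\psi$ is monotone. So the particles of one copy interact with all the others by at most $CL^d\delta(L)$. Therefore $(L+1)^dp(\varepsilon v)\ge\mathrm{Log}\,Z(F)-CL^d\delta(L)$.

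Altogether, uniformly in $\rho$, $v$ and $\varepsilon$,

$$\Omega_n(\rho)-\varepsilon\rho[v]\ge-p(\varepsilon v)-C\delta(n^{1/d})\tag{18}$$

For $\varepsilon=0$ this is an upper bound on $p_n-p$.

For $\varepsilon>0$, let $\rho^{\varepsilon v}$ be an equilibrium family of the perturbed fluid. The convexity of $\mathrm{Log}\,Z$ in $\varepsilon$ gives $p(\varepsilon v)-p\le\varepsilon\rho^{\varepsilon v}[v]$. With equ.(13) and equ.(18) we get

$$\|\rho^{[n]}-\rho^*\|\le\sup_v\|\rho^{\varepsilon v}-\rho^*\|+C\delta(n^{1/d})/\varepsilon\tag{19}$$

We now use a classical characterization [18]. The translation invariant Gibbs states are the stationary point processes whose correlation functions are bounded by $C^{|\eta|}$ and solve the Mayer-Montroll equations

$$\rho(\eta)=z^{|\eta|}e^{-H(\eta)}\int\prod_{x\in\xi}\Big(e^{-\sum_{x'\in\eta}u(x-x')}-1\Big)\rho(\xi)\,d\xi\tag{20}$$

The equilibrium families are correlation functions of such states. Assume that there is only one such state, namely $\rho^*$.

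Take any $\varepsilon_j\to0$ and any $v_j$. A subsequence of $\rho^{\varepsilon_jv_j}$ converges weak-\* to the correlation functions of a stationary hard-core process. The kernels of the perturbed equations (20) converge in $L^1$ at each order, and their series is uniformly dominated. So the convergence is pointwise, and the limit solves equ.(20). The limit is thus $\rho^*$.

By bounded convergence, the supremum in equ.(19) tends to zero with $\varepsilon$. Letting first $n\to\infty$ and then $\varepsilon\to0$, we obtain:

**Result 2.** *At every activity and temperature,*

$$0\le p_n-p\le C\,\delta(n^{1/d})$$

*If the translation invariant Gibbs state is unique, with density $\rho_1^*$ and pair correlation function $g$, then $\rho^{[n]}_1\to\rho_1^*$ and $\int_{|R|\le R_0}|g_n-g|\,dR\to0$ for every $R_0$.*

For hard spheres or a Lennard-Jones tail in three dimensions the pressure error is $O(n^{-1/3})$. This holds in the liquid, in the solid and at coexistence.

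## 5. Case of a regular fluid phase

We now assume that $u$ has a finite range, and we take $R_0$ larger than that range. For a complex activity $w$ we put

$$W_Y(w,\eta)=\int_Yw^{|\xi|}e^{-H(\eta\cup\xi)}d\xi,\qquad y_Y(w,x/\eta)=\frac{W_Y(w,\eta\cup x)}{W_Y(w,\eta)}$$

so that equ.(3) corresponds to $w=(1-t)z$. We say that $z$ is *regular* if there are a complex neighbourhood $\mathcal U$ of $[0,z]$ and a constant $M$ such that

$$W_Y(w,\eta)\ne0,\qquad|y_Y(w,x/\eta)|\le M\tag{21}$$

for all $w\in\mathcal U$, all bounded $Y$, all allowed $\eta\subset Y$ and all $x\in Y$. This is a form of the complete analyticity of Dobrushin and Shlosman [19], where expansions of the kind used below also originate.

The fixed particles $\eta$ only multiply the activity by a function $\chi$ with values in $[0,e^B]$. The convergence of the cluster expansion [12,20] therefore gives equ.(21) in a disc around $w=0$. So all small activities are regular.

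If $u\ge0$, every $z<e/\int|f|$ is regular. Indeed Michelen and Perkins [21, Theorem 5] show that the partition function then has no zero for any activity function with values in a certain neighbourhood of $[0,z]$. Let $P(\tau)$ be the partition function for the activity $w\chi(\cdot)(1+\tau f(\cdot-x))$, with $w$ in a smaller neighbourhood. By the hard core, $P$ is a polynomial of bounded degree $N_0$, and it has no zero in a fixed disc $|\tau|<\tau_0$. Hence $|y_Y|\le|P(1)/P(0)|\le(1+1/\tau_0)^{N_0}$. For comparison, the radius of convergence of the Mayer series is at most $1/\int|f|$ (see [21]).

The bound of section 4 used one cube holding $n$ particles. We shall now use simultaneously all the connected shapes of that capacity. The trial family is a probability law on each of them, although it need not be one on their union.

*Analytic bounds.* We may take $\mathcal U$ bounded and convex. Mapping it conformally onto the unit disc, with 0 fixed, the Schwarz lemma gives

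$$|G(w)|\le q^k\sup_{\mathcal U}|G|\tag{22}$$

for any analytic $G$ with a zero of order $k$ at $w=0$. Here $q<1$ is uniform on compact subsets of $\mathcal U$.

Let $D_Y$ be the derivative of $\mathrm{Log}\,y_Y$ at $\varepsilon=0$ when $H$ is changed into $H-\varepsilon V$. We put $D_Y=0$ if $\eta\cup x$ is forbidden.

Mayer's expansion of $\mathrm{Log}\,W_Y$ in connected graphs gives the following *locality property* of $y_Y$ and $D_Y$. The coefficient of $w^k$ is an integral over $k$ points which, together with $x$, form a set connected by steps of length at most $R_0$. The integrand depends on $Y$, $\eta$ and $V$ only within a distance $R_0$ of this set. As two such sets share the point $x$, the property is preserved by products. It is therefore inherited by analytic functions of $(y_Y,D_Y)$.

To bound $D_Y$, split $V=\sum_{j\in\mathbb Z^d}V_j$ by assigning to each unit cube the one-body terms of its particles and half of their pair terms. The contribution of $V_j$ to $D_Y$ is the difference between the complex Gibbs means of $V_j$ with $\eta\cup x$ fixed and with $\eta$ fixed. Each mean is bounded on $\mathcal U$, because it only involves local integrals of correlation functions of the form $wy_Y$ and $w^2y_Yy_Y$.

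By locality this difference has a zero of order at least $|j-x|/R_0-C$. Equ.(22) makes the sum over $j$ converge. So $D_Y$ is uniformly bounded after shrinking $\mathcal U$.

For $w\in[0,z]$ and allowed $\eta\cup x$ we have $y_Y\ge c$. Indeed the ball of radius $R_0$ around $x$ contains no mobile particle with probability at least $e^{-C\zeta}$. Shrinking $\mathcal U$ again and using Cauchy's estimate, we find $\varepsilon_0>0$ such that

$$\tilde y=y\,e^{\varepsilon D}=y+\varepsilon yD+\varepsilon^2r$$

has real part at least $c/2$ for $w\in\mathcal U$, $0<\varepsilon\le\varepsilon_0$ and allowed $\eta\cup x$. The second equality defines $r$.

The following functions $G_Y$ are consequently analytic, local and bounded on $\mathcal U$, uniformly in $Y,x,\eta,s,\varepsilon,v$:

- $y$, $yD$, $r$ and $(1-s)\alpha_s(\tilde y)$, for allowed $\eta$;
- $\alpha_s(\tilde y)$, for allowed $\eta\cup x$.

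The suprema below are taken over the corresponding configurations and over $w\in[0,z]$.

*Expansion over clusters.* Divide space into half-open cubic blocks of side $b>R_0$. From now on $X,Y$ are finite unions of blocks, and $\#X$ is the number of blocks in $X$. A *cluster* is a union whose closure is connected. For $x\in X$ we define

$$G^X(\eta)=\sum_{Y:\,x\in Y\subset X}(-1)^{\#X-\#Y}G_Y(\eta\cap Y),\qquad T_mG=\sum_{X\ni x,\ \#X\le m}G^X\tag{23}$$

Then $G_Y=\sum_{X\subset Y}G^X$. Since $G_Y$ only depends on the component of $Y$ which contains $x$, $G^X$ vanishes unless $X$ is a cluster.

A set of $k+1$ points connected by steps of length at most $R_0$ lies on a path of length at most $2kR_0$. Cut that path into pieces of length at most $b$. The $R_0$-neighbourhood of each piece meets at most $4^d$ blocks, so that of the set meets at most $4^d(1+2kR_0/b)$ blocks.

If $\#X$ exceeds this number, each integrand of order $w^k$ is independent of some block of $X$, and it cancels in equ.(23). Thus for $\#X\ge2\cdot4^d$ the function $G^X$ has a zero of order at least $\kappa\,\#X$, where $\kappa=b/(4^{d+1}R_0)$. Equ.(22) then gives $|G^X|\le C(2q^\kappa)^{\#X}$.

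At most $(3^de)^j$ clusters of $j$ blocks contain $x$. We fix $b$ so large that $\theta=2e\,3^dq^\kappa\le1/2$, and we obtain

$$\sum_X\sup|G^X|\le C,\qquad\sum_{\#X>j}\sup|G^X|\le C\theta^j\quad(j\ge2\cdot4^d)\tag{24}$$

Let $m$ be the largest even integer such that all clusters of at most $m$ blocks are small. For large $n$ we have $m\ge cn$ and $m\ge4^{d+1}$.

*Summation of the entropy identity.* Let $\rho$ be a trial family with $J_n(\rho)<\infty$. We write equ.(4) in a small region $Y$ for $F=-H+\varepsilon V$, and keep the terms of order 0 and 1 in $\varepsilon$. With $E_Y$ the Gibbs mean in $Y$, this gives the exact relation

$$\langle-H+\varepsilon V\rangle_1-\mathrm{Log}\,\Xi_Y-\varepsilon E_YV+z|Y|=\int_Ydx\int_0^1dt\,\Big(\langle\mathrm{Log}\,\tilde y_Y\rangle^x_t-z\langle\tilde y_Y-1-\varepsilon^2r_Y\rangle_t\Big)\tag{25}$$

We take the alternating sum of equ.(25) over $Y\subset X$. We then sum over the clusters $X$ with $\#X\le m$, one from each translation class, and divide by $b^d$.

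On the right, $\int_Ydx$ becomes the average over $x$ in one block, denoted by a bar, and each function is replaced by its truncation $T_m$. On the left, an interacting pair occupies one block or two touching blocks. So the first and last terms give exactly $-\frac12\int u\rho_2+\varepsilon\rho[v]+z$.

For the two remaining terms we apply equ.(25) to the empty system, for which $Y$ may be any bounded region:

$$\mathrm{Log}\,\Xi_Y+\varepsilon E_YV=z\int_Ydx\int_0^1dt\,(y_Y+\varepsilon y_YD_Y)(x/\emptyset)$$

The cluster sum of this quantity is $z\int dt\,\overline{T_m(y+\varepsilon yD)(x/\emptyset)}$.

By locality and equ.(22), the integrand has a limit when the boundary of $Y$ recedes from $x$. By equ.(24) that limit is $T_\infty(y+\varepsilon yD)$. Dividing by $|Y|$ along growing cubes, we see that the cluster sum with $T_\infty$ in place of $T_m$ equals $p+\varepsilon\rho^*[v]$. In particular $\rho^*[v]$ is the same for all the equilibrium families. Using equ.(24) for the truncation error, and equ.(15) with equ.(24) for the term in $r$, we reach

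$$\int_0^1dt\,\overline{\langle T_m\mathrm{Log}\,\tilde y\rangle^x_t-z\langle T_m(\tilde y-1)\rangle_t}=z-p-\frac12\int u\rho_2+\varepsilon\big(\rho[v]-\rho^*[v]\big)+O(\varepsilon^2+\theta^m)\tag{26}$$

*Choice of the test function.* Write $\alpha=\alpha_s(\tilde y)$ and take $A=T_{m/2}\,\alpha$. This is a sum of functions on small regions containing $x$, so that $K_{s,t}(\rho)\ge Q^x_{s,t}(A)$.

Equ.(23) implies $(\alpha^2)^X=\sum_{X'\cup X''=X}\alpha^{X'}\alpha^{X''}$. Hence

$$T_m\alpha-A=\sum_{m/2<\#X\le m}\alpha^X,\qquad T_m(\alpha^2)-A^2=\sum_{\substack{\#(X'\cup X'')\le m\\ \max(\#X',\,\#X'')>m/2}}\alpha^{X'}\alpha^{X''}\tag{27}$$

Every term on the right is a function on a single small cluster, so that equ.(15) applies term by term. We use equ.(24) for $\alpha$ inside $\langle\cdot\rangle^x_t$, and for $(1-s)\alpha$ inside $\langle\cdot\rangle_t$. It follows that replacing $A$ by $T_m\alpha$ and $A^2$ by $T_m(\alpha^2)$ changes $(1-s)Q^x_{s,t}(A)$ by at most $C\theta^{m/2}$.

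The operator $T_m$ is linear, so that after this replacement equ.(7) performs the integration over $s$. Integrating over $t$ and averaging over $x$ produces the left side of equ.(26). Thus

$$\Omega_n(\rho)+p\ge\varepsilon\big(\rho[v]-\rho^*[v]\big)-C\varepsilon^2-C\theta^{m/2}\tag{28}$$

Letting $\varepsilon\to0$ gives $p_n-p\le C\theta^{m/2}$. For $\rho=\rho^{[n]}$ the left side is non-positive by equ.(13). The choice $\varepsilon=\varepsilon_0\theta^{m/4}$ then gives $\|\rho^{[n]}-\rho^*\|\le C\theta^{m/4}$. The lower bound on $y_Y$ gives $\rho_1^*\ge cz$, so that this estimate passes to $g_n$.

Finally, when $z\to0$ we can keep $b$ and a disc $\mathcal U$ fixed. The constants are then uniform, while $q=O(z)$ and $\theta=O(z^\kappa)$. Passing from $\rho_2$ to $g$ only costs a factor $O(z^{-2})$. We have proved:

**Result 3.** *Let $u$ have a finite range and let $z$ be regular. For every $R_0$ there are $C,c>0$ such that, for all large $n$,*

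$$0\le p_n-p\le Ce^{-cn},\qquad|\rho_1^{[n]}-\rho_1^*|+\int_{|R|\le R_0}|g_n-g|\,dR\le Ce^{-cn}$$

*This holds in particular for all small $z$, and for all $z<e/\int|f|$ if $u\ge0$. Moreover, for every $k$ there is a level $n$ at which these errors are $O(z^k)$ as $z\to0$.*

We end with the link to the usual equations. For $n=1$ and $s=0$, put $c(R)=za(\{R\})/\rho_1$ in equ.(14) and eliminate $a(\emptyset)$. This leaves

$$h(R)=c(R)+t\rho_1\int_{\Delta_1}c(x)\,h(R-x)\,dx\tag{29}$$

which is the Ornstein-Zernike equation in $\Delta_1$ at the density $t\rho_1$. Equ.(14) is thus an $n$-body extension of that equation.

As for equ.(1), a formal expansion gives $h-g\,\mathrm{Log}(g/g^{(0)})=f+O(\rho_1^2)$. Its coefficient of $\rho_1^2$ in $\mathrm{Log}(g/g^{(0)})$ is therefore $f\otimes f\otimes f+I$, where $I=f\otimes\big(f\cdot(f\otimes f)\big)$. The exact coefficient [1] is

$$f\otimes f\otimes f+2I+\frac12\iint f_{13}f_{14}f_{34}f_{23}f_{24}\,dx_3\,dx_4$$

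For hard spheres the double integral lies between $-I$ and 0. So the difference is at least $I/2$, which is positive for $1<|R|<2$. The error of equ.(1) is therefore of second order in the density, whereas that of equ.(12) can be made of any order.

## 6. Conclusion

Revealing the particles in a random order makes the conditional entropy decomposition exact. Restricting its test functions to degree $n$ gives a convex closure with a unique pair correlation function and a one-sided error on the pressure. The pressure converges at every state point, and $g_n$ converges whenever the translation invariant equilibrium state is unique. For finite-range potentials at regular activities both converge geometrically in the number of correlated particles.

The hard core is used throughout, the constants have not been optimized, and no numerical solution has been attempted. The accuracy of the first levels at liquid densities remains to be measured.

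## References

[1] J.-P. Hansen, I. R. McDonald, *Theory of Simple Liquids*, 4th ed., Academic Press (2013).

[2] J. G. Kirkwood, J. Chem. Phys. 3, 300 (1935).

[3] J. M. J. van Leeuwen, J. Groeneveld, J. de Boer, Physica 25, 792 (1959).

[4] J. K. Percus, G. J. Yevick, Phys. Rev. 110, 1 (1958).

[5] A. Singer, J. Chem. Phys. 121, 3657 (2004).

[6] R. Bonneville, *Conditional entropy; an alternative derivation of the pair correlation function for simple classical fluids*, arXiv preprint (May 2021).

[7] T. Kuna, D. Tsagkarogiannis, *Convergence of density expansions of correlation functions and the Ornstein-Zernike equation*, arXiv:1611.01716.

[8] M. Jenssen, M. Michelen, M. Ravichandran, *Quasipolynomial-time algorithms for Gibbs point processes*, arXiv:2209.10453.

[9] D. Poulin, M. B. Hastings, *Markov entropy decomposition: a variational dual for quantum belief propagation*, arXiv:1012.2050.

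[10] S. O. Scalet et al., *Classical estimation of the free energy and quantum Gibbs sampling from the Markov entropy decomposition*, arXiv:2504.17405.

[11] H. Fawzi, O. Fawzi, *Convergence of linear programming hierarchies for Gibbs states of spin systems*, arXiv:2506.06125.

[12] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin (1969), chapters 3 and 4.

[13] X. Zhang, *Clark-Ocone formula and variational representation for Poisson functionals*, arXiv:0906.1721.

[14] B. Klartag, J. Lehec, *Poisson processes and a log-concave Bernstein theorem*, Studia Math. 247, 85 (2019).

[15] H. Kosaki, J. Operator Theory 16, 335 (1986).

[16] P. Brown, H. Fawzi, O. Fawzi, *Device-independent lower bounds on the conditional von Neumann entropy*, arXiv:2106.13692.

[17] F. Bach, *Sum-of-squares relaxations for information theory and variational inference*, arXiv:2206.13285.

[18] D. Ruelle, Commun. Math. Phys. 18, 127 (1970), section 5.

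[19] R. L. Dobrushin, S. B. Shlosman, J. Stat. Phys. 46, 983 (1987).

[20] S. Poghosyan, D. Ueltschi, J. Math. Phys. 50, 053509 (2009).

[21] M. Michelen, W. Perkins, *Analyticity for classical gasses via recursion*, arXiv:2008.00972.
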